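# Phase Reduction Method for Limit-Cycle Oscillators Driven Faster than Their Amplitude Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized phase reduction of Kurebayashi, Shirasaka, and Nakao describes strongly perturbed oscillators when the rate $\epsilon$ of the large input and the amplitude relaxation rate $\lambda$ satisfy $\epsilon\ll\lambda^2$. We show that a closed phase equation survives far beyond this range. The input moves the weakly damped amplitudes in a way that is almost independent of the phase, so their response can be computed in advance. Whenever this response is stable at a rate that dominates the remaining perturbations, we obtain an exact one-dimensional equation with bounds that are uniform in time. For nearly conservative oscillators, we prove that it holds for $\epsilon\lesssim\lambda^{2/k}$ if the input has $k$ bounded derivatives, and for $\epsilon\lesssim1/\log(1/\lambda)$ if it is analytic. The relaxation time may thus be exponentially longer than the timescale of the input. An explicit example shows that both thresholds are optimal up to constants.

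---

Neurons, chemical reactions, lasers, and mechanical resonators all sustain rhythms that can be modeled as limit cycles. Much of the theory of their synchronization rests on phase reduction [1], which replaces a weakly perturbed oscillator by a single equation for its phase.

Kurebayashi, Shirasaka, and Nakao (KSN) [2] extended this method to inputs $I(t)=q(\epsilon t)+\sigma p(t)$ with a large slow part and weak fluctuations. Using the limit cycle at the current value of $q$, they derived

$$\dot\theta=\omega(q)+\sigma\zeta(\theta,q)\cdot p+\epsilon\,\xi(\theta,q)\cdot q'+O(\sigma^2,\sigma\epsilon,\epsilon^2),\tag{1}$$

under the conditions $\epsilon\ll\lambda^2$ and $\sigma\ll\lambda$, where $\lambda$ is the amplitude relaxation rate. They later proposed $\lambda$ as the cutoff frequency separating the two parts of the input [3]. For an oscillator with a high quality factor, these conditions exclude even a modulation that takes many cycles to complete.

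The approach has since been carried over to coupled oscillators [4], and strong high-frequency forcing has been treated by averaging [5]. Higher-order reductions [6] and a recent isochron-free reduction [7] remain perturbative in the input strength. Wilson's adaptive reduction [8] admits large, fast inputs, but in general it keeps slowly decaying amplitudes and adaptive parameters as state variables coupled to the phase. To our knowledge, no earlier work determines how fast a large input can be before a closed phase equation ceases to exist.

This Letter answers that question for nearly conservative oscillators, by means of a general reduction that contains Eq. (1) as its lowest order. The ingredients have precedents. Removing a fast phase to all orders goes back to Kruskal [9], and doing so with exponentially small error to Neishtadt [10]. Rink, Vo, and Wechselberger [11] parametrize the drift along a manifold of periodic orbits to any finite order. Our invariant-manifold argument uses standard cone and tracking techniques [12]. Weakly attracting tori are studied in Ref. [13], and persistence thresholds quadratic in the dissipation are known for twist maps [14]. The new results are the exact phase equation for large aperiodic inputs, with bounds uniform in the relaxation rate, and its optimal range of validity.

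We consider an oscillator with state $X\in\mathbb R^n$ and input $I\in\mathbb R^m$,

$$\dot X=F(X,I(t)),\qquad F=F_0+\lambda F_1,\qquad I(t)=q(\epsilon t)+\sigma p(t),\tag{2}$$

where $F_0$ and $F_1$ are real analytic, $\lambda,\sigma\ge0$, $\epsilon>0$, and $p$ is measurable with $|p|\le1$. Let $Q\subset\mathbb R^m$ and $\mathcal A\subset\mathbb R^d$ be compact convex sets. For $(a,I)$ near $\mathcal A\times Q$, we assume that $F_0$ has an analytic family of periodic orbits $X_0(\theta,a,I)$, $2\pi$-periodic in $\theta$, with

$$\omega(a,I)\,\partial_\theta X_0=F_0(X_0,I),\qquad \omega>0.\tag{3}$$

For each $I$, the map $(\theta,a)\mapsto X_0$ is an embedding, and the $n-1-d$ transverse Floquet multipliers lie inside the unit circle. The $d$ variables $a$ are the *soft amplitudes*, which are restored only by $\lambda F_1$. The case $d=0$, $\lambda=0$ is a fixed family of stable limit cycles, as in Ref. [2].

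The slow input $q:\mathbb R\to Q$ need be neither small nor periodic. We call it *of class $C^k$* ($k\ge1$) if it is $k$ times continuously differentiable with $|q^{(j)}|\le1$ for $1\le j\le k$. We call it *analytic* if it extends holomorphically to $|\mathrm{Im}\,\tau|<1$ with $|q'|\le1$. Set

$$\delta=\epsilon+\lambda,\qquad \eta_0=\begin{cases}\delta^k&(C^k),\\ e^{-c_0/\delta}&(\text{analytic}),\end{cases}\qquad \eta=\sigma+\eta_0,$$

where $c_0>0$ is fixed in Sec. I of the Supplemental Material. Throughout, $c$ and $C$ denote small and large positive constants independent of $\epsilon,\lambda,\sigma,q,p$, and time.

To define the phase, we first separate it from the amplitudes. For $\delta\le c$ and $\tau=\epsilon t$, an explicit recursion gives functions $K(\theta,a,\tau)$, $\Omega(a,\tau)$, and $A(a,\tau)$ such that

$$\Omega\,\partial_\theta K+(\partial_aK)A+\epsilon\,\partial_\tau K=F(K,q(\tau))+E,\tag{4}$$

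$$|K-X_0|+|\Omega-\omega|+|A|\le C\delta,\qquad |E|\le C\eta_0.\tag{5}$$

Each step requires only linear periodic equations and averages. Since $A$ does not depend on $\theta$, the equation $\dot a=A(a,\epsilon t)$ can be solved without knowing the phase. We call a solution $a_*:\mathbb R\to\mathcal A$ a *stable response* if the propagator $U$ of its variational equation satisfies

$$\|U(t,s)\|\le Me^{-\kappa(t-s)}\quad(t\ge s),\qquad 0<\kappa\le1.\tag{6}$$

The response may be far from the limit cycle belonging to the current input. For $d=0$, no such assumption is needed and we set $\kappa=1$.

**Result 1 (phase equation).** *Let $a_*$ be a stable response. There are $c$ and $C$, depending on $M$ but not on $\kappa$, such that the following holds for $\delta\le c$ and $\eta\le c\kappa^2$. There is a moving closed curve $\mathcal X(\phi,t)$ such that $\mathcal X(\phi(t),t)$ solves Eq. (2) exactly whenever*

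$$\dot\phi=\Omega(a_*(t),\epsilon t)+Z(\phi,t)\cdot\big[\sigma Gp(t)-E\big]+R(\phi,t).\tag{7}$$

*Here $G=\partial F/\partial I$ is evaluated at $(K,q)$, and $K$ and $E$ are evaluated at $(\phi,a_*(t),\epsilon t)$. The sensitivity function $Z$ is given by Eq. (S9) and does not depend on $\sigma p$. The right-hand side of Eq. (7) is Lipschitz in $\phi$, and for all $t$,*

$$|R|\le C\eta^2/\kappa^3,\qquad |Z|\le C/\kappa,\qquad|\mathcal X-K|\le C\eta/\kappa^2.\tag{8}$$

*Every solution of Eq. (2) that starts within $c\kappa$ of the curve $K(\cdot,a_*(t),\epsilon t)$ converges exponentially to one of these solutions.*

The rate $\epsilon$ is compared with the relaxation rate only through $\eta_0$. For $d=0$, $\lambda=0$, and $k=1$, Eq. (7) reduces to Eq. (1), now with a rigorous error bound (Sec. III). For smoother inputs, the error is reduced from $O((\sigma+\epsilon)^2)$ to $O((\sigma+\epsilon^k)^2)$, or to $O((\sigma+e^{-c_0/\epsilon})^2)$.

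To address the range of validity, we now verify Eq. (6) for *nearly conservative* oscillators. By this we mean that $d=1$ and that there is an analytic one-form $\alpha$, independent of $I$, for which $d\alpha(F_0(\cdot,I),\cdot)$ is exact near the orbits for each $I$. Examples are planar Hamiltonian fields $F_0$, with $\alpha=x\,dy$, and such fields driving any number of stable linear filters. We assume that the orbits are labeled by their action, $\oint_{X_0}\alpha=j(a)$, with $j$ independent of $I$ and $j'\ne0$. Define

$$D(a,I)=\frac1{j'(a)}\int_0^{2\pi}d\alpha(F_1,\partial_\theta X_0)\,d\theta .\tag{9}$$

In the plane, $\lambda D$ is the mean drift of $a$ caused by the flux of $\lambda F_1$ through the orbit. We assume that, on $\mathcal A\times Q$ with $\mathcal A=[a_-,a_+]$,

$$D(a_-,I)>0>D(a_+,I),\qquad \partial_aD\le-\gamma<0.\tag{10}$$

For a constant input, the relaxation rate is then $\lambda|\partial_aD|$ to leading order.

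**Result 2 (range of validity).** *For a nearly conservative oscillator satisfying Eq. (10), let $0<\lambda\le c$ and*

$$\sigma\le c\lambda^2,\qquad\begin{cases}\epsilon^k\le c\lambda^2&(C^k),\\ \epsilon\le c/\log(1/\lambda)&(\text{analytic}).\end{cases}\tag{11}$$

*Then, for every input of the given class, Result 1 holds with $\kappa=\gamma\lambda/2$. Its attraction property extends to a neighborhood, of size independent of $\lambda$, of the whole annulus $\{X_0(\theta,a,q):a\in\mathcal A\}$. Moreover,*

$$a_*=\bar a+O(\delta),\qquad\Omega=\omega(\bar a,q)+O(\delta),\qquad \dot{\bar a}=\lambda D(\bar a,q(\epsilon t)),\tag{12}$$

*where $\bar a$ is the unique solution that stays in $\mathcal A$ for all time. For $k=1,2$, the conclusions refer to the smoothed decomposition of the input given in Sec. II.*

The KSN condition $\epsilon\ll\lambda^2$ is the case $k=1$. From $k=3$ on, the input may be much faster than the relaxation. At a given $\epsilon$, the admissible relaxation time grows from $\epsilon^{-1/2}$ to $\epsilon^{-k/2}$, and to $e^{c/\epsilon}$ for analytic inputs.

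In practice, the sensitivity function of a planar oscillator is obtained by quadrature. With $(\theta,a)$ the coordinates defined by $K$, we have $Z=\nabla\theta+Y(t)\nabla a$, where

$$Y(t)=\int_t^\infty\partial_a\omega\,\exp\Big(\lambda\int_t^s\partial_aD\,ds'\Big)ds+O(\delta/\lambda),\tag{13}$$

and the integrands are evaluated along $(\bar a,q)$. Thus $Y$ is the phase shift accumulated while a kick to the amplitude decays. Like an asymptotic phase, it involves later values of $q$.

As a solvable example, consider $\ddot x+I(t)x^3=\lambda(1-x^2)\dot x$ with $I>0$. For a suitable amplitude $a$ and a constant $\omega_*$ (Sec. V),

$$\omega=\omega_*I^{1/3}a^{-1/2},\qquad \bar a(t)=\frac{2\lambda}3\int_0^\infty e^{-2\lambda s/3}\,q(\epsilon(t-s))^{-1/3}ds.\tag{14}$$

When $\epsilon\ll\lambda$, this gives the frequency $\omega_*q^{1/2}$ that appears in Eq. (1). Now take $q$ periodic and analytic, $\sigma=0$, and $\lambda\ll\epsilon\le c/\log(1/\lambda)$. The mean frequency is then

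$$\omega_*\langle q^{1/3}\rangle\langle q^{-1/3}\rangle^{-1/2}+O(\epsilon+\lambda/\epsilon),\tag{15}$$

where $\langle\cdot\rangle$ is the period average. By the power-mean inequality, the leading term is strictly below $\omega_*\langle q^{1/2}\rangle$ unless $q$ is constant. The frequency of the instantaneous limit cycle is therefore wrong at order one, while Eq. (7) remains exact.

Finally, we analyze phase locking to show that Eq. (11) cannot be improved. Consider the Stuart–Landau oscillator with $W,I\in\mathbb C$,

$$\dot W=i|W|^2W+\lambda(1-|W|^2)W+I(t),\qquad I(t)=11\lambda^2e^{i(1+10\lambda)t}.\tag{16}$$

**Result 3 (optimality).** *This oscillator satisfies the structural assumptions of Result 2. For all small $\lambda$, it has a stable locked solution and an open set of drifting solutions, all with $|W|=1+O(\lambda)$. No scalar phase equation describes both. The input can be regarded as any of the following:*

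- *a fluctuation with $\sigma=11\lambda^2$;*
- *a slow input of class $C^k$, for any $\epsilon$ with $12\lambda^2\le\epsilon^k\le1$;*
- *an analytic slow input, for any $\epsilon$ with $1/\log(1/\lambda)\le\epsilon\le1$.*

Each condition in Eq. (11) is therefore optimal, up to its constant, as a guarantee over the input class. Particular inputs or oscillators may do better. The example also shows that $\sigma\ll\lambda$ is not sufficient when the frequency depends on the amplitude. In that case $Z$ is of order $1/\lambda$, whereas the estimate in Ref. [2] treats it as order one.

In summary, a strongly perturbed oscillator need not follow its instantaneous limit cycle to admit a phase description. It is enough that the amplitudes forget their initial values and that the input contain little power at resonance. The results have three limitations. The constants are not evaluated. They are not uniform as $\omega\to0$, so the regime of very fast relaxation with $\epsilon\sim\omega$ is not addressed. For soft amplitudes outside the nearly conservative class, Eq. (6) must be checked for the input at hand.

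# Supplemental Material

## I. Derivation of the phase equation

In this section, we prove Eqs. (4) and (5) and Result 1.

### A. Moving frame

The normal bundle of the family $X_0$ is orientable, and its base is homotopy equivalent to a circle. It is therefore trivial. Choose a smooth normal frame $P(\theta,a,I)$ and set $T=[\partial_\theta X_0,\partial_aX_0,P]$. Differentiating Eq. (3) in $\theta$ and $a$ gives

$$T^{-1}(DF_0\,T-\omega\partial_\theta T)=\begin{pmatrix}0&\partial_a\omega&B_\theta\\0&0&B_a\\0&0&B\end{pmatrix}.\tag{S1}$$

The block $B$ carries the stable multipliers. Hence $\omega\partial_\theta\Pi+B^\top\Pi+\Pi B=-\mathrm{Id}$ has a positive definite periodic solution $\Pi$. After replacing $P$ by $P\,\Pi^{-1/2}$, we have

$$v\cdot Bv\le-2\mu|v|^2\tag{S2}$$

for some $\mu>0$. Up to a decrease of $\mu$, this inequality and the invertibility of $T$ persist under $C^1$-small changes of $P$. We may thus take $P$ to be analytic. If $n=d+1$, all terms involving $P$ and $v$ are omitted and we set $\mu=2$.

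### B. Derivation of Eqs. (4) and (5)

Write $K=X_0+\chi$, $\Omega=\omega+\nu$, and $u=(\chi,\nu,A)$, with $I=q(\tau)$ everywhere. The residual in Eq. (4) is $E(u)=Lu+\mathcal N(u)$, where

$$\begin{aligned}Lu&=\omega\partial_\theta\chi-DF_0\,\chi+\nu\,\partial_\theta X_0+(\partial_aX_0)A,\\ \mathcal N(u)&=\epsilon\partial_\tau(X_0+\chi)+\nu\,\partial_\theta\chi+(\partial_a\chi)A-\lambda F_1(X_0+\chi)\\&\quad-\big[F_0(X_0+\chi)-F_0(X_0)-DF_0\,\chi\big].\end{aligned}$$

In the frame $T$, the equation $Lu=g$ reads

$$\begin{aligned}\omega\partial_\theta\chi_v-B\chi_v&=g_v,\\ \omega\partial_\theta\chi_a+A&=g_a+B_a\chi_v,\\ \omega\partial_\theta\chi_\theta+\nu&=g_\theta+B_\theta\chi_v+(\partial_a\omega)\chi_a.\end{aligned}$$

The first equation has a unique periodic solution by Eq. (S2). In the other two, we take $A$ and $\nu$ to be the $\theta$-averages of the right-hand sides, and $\chi_a$ and $\chi_\theta$ to have zero mean. This defines a right inverse $L^{-1}$, which acts pointwise in $(a,\tau)$. Our recursion is

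$$u_0=0,\qquad u_{i+1}=u_i-L^{-1}E(u_i),\tag{S3}$$

and it satisfies $E(u_{i+1})=\mathcal N(u_{i+1})-\mathcal N(u_i)$.

Fix a real $\tau_0$. Suppose first that $q$ is holomorphic for $|\tau-\tau_0|<1$, with $|q'|\le3$. Let $\|\cdot\|_s$ be the supremum norm on the complex domain

$$|\mathrm{Im}\,\theta|<s,\qquad \mathrm{dist}(a,\mathcal A)<s,\qquad|\tau-\tau_0|<s.$$

Choose $s_0$ so small that, for $s\le s_0$, all coefficients are holomorphic and bounded and the Hermitian part of $B/\omega$ is uniformly negative. Integration along the lines $\mathrm{Im}\,\theta=\text{const}$ gives $\|L^{-1}g\|_s\le\Lambda\|g\|_s$, with $\Lambda$ independent of $s$. Also, $\|E(0)\|_{s_0}\le C_0\delta$.

Suppose that $\|u\|_s,\|\tilde u\|_s\le2\Lambda C_0\delta$. Each term of $\mathcal N(u)-\mathcal N(\tilde u)$ contains a factor $O(\delta)$, the difference $u-\tilde u$, and at most one derivative. Cauchy's estimate therefore gives

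$$\|\mathcal N(u)-\mathcal N(\tilde u)\|_{s-h}\le C\delta h^{-1}\|u-\tilde u\|_s .$$

For an integer $N\ge1$, take $h=s_0/(2N)$ and $e_i=\|E(u_i)\|_{s_0-ih}$. Then $e_{i+1}\le C_1N\delta\,e_i$. If $C_1N\delta\le1/e$, the partial sums of the $e_i$ are at most $2C_0\delta$, so the assumed bound on the iterates holds by induction. We obtain

$$\|u_{N-1}\|_{s_0/2}\le C\delta,\qquad\|E(u_{N-1})\|_{s_0/2}\le C_0\delta\,(C_1N\delta)^{N-1}.$$

For analytic $q$, choose $N=\lfloor c_0/\delta\rfloor$ with $c_0=1/(eC_1)$. The residual is then at most $Ce^{-c_0/\delta}$.

For $q$ of class $C^k$, choose $N=k$. At $\tau_0$, the iterate $u_{k-1}$ involves derivatives of $q$ up to order $k-1$, and its residual involves those up to order $k$. We may thus replace $q$ by its Taylor polynomial of degree $k$ at $\tau_0$, which satisfies $|q'|\le e<3$ on the unit disc. The residual is at most $C\delta^k$.

This proves Eqs. (4) and (5). By Cauchy's estimate, the same bounds hold for any fixed number of derivatives in $\theta$ and $a$.

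### C. Invariant cylinder

For small $\delta$ and $|v|$, the map

$$\Psi(\theta,a,v,t)=K(\theta,a,\epsilon t)+P(\theta,a,q(\epsilon t))\,v$$

is a $C^1$-small perturbation of a tubular coordinate system, and so it defines coordinates. Let $D\Psi$ be its Jacobian in $(\theta,a,v)$, and set

$$r=(D\Psi)^{-1}\big[F(\Psi,I(t))-F(\Psi,q)-E\big].$$

The vector $r$ and its first derivatives in $(\theta,a,v)$ are $O(\eta)$. The rest of the transformed vector field is $(D\Psi)^{-1}[F(\Psi,q)-\partial_t\Psi+E]$, which equals $(\Omega,A,0)$ at $v=0$ by Eq. (4). Hence Eq. (2) is equivalent to

$$\dot\theta=\Omega+\Gamma_\theta v+r_\theta,\qquad\dot a=A+\Gamma_av+r_a,\qquad\dot v=\Gamma_vv+r_v.\tag{S4}$$

The matrices $\Gamma(\theta,a,v,t)$ are bounded together with their derivatives in $(\theta,a,v)$. By Eq. (S1), $\Gamma_v=B+O(\delta+|v|)$, so $v\cdot\Gamma_vv\le-\mu|v|^2$.

Decreasing $\kappa$ by a constant factor if necessary, we assume $\kappa\le\mu/2$. Put $b=a-a_*(t)$ and $y=(b,v)$, and introduce the norm

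$$|b|_t=\sup_{s\ge t}e^{\kappa(s-t)}|U(s,t)b|.$$

It is Lipschitz in $t$, satisfies $|b|\le|b|_t\le M|b|$, and contracts at rate $\kappa$ under $U$. Equation (S4) gives, for almost every $t$,

$$\frac{d|v|}{dt}\le-\mu|v|+C_2\eta,\qquad\frac{d|b|_t}{dt}\le-\kappa|b|_t+C_2(|b|^2+|v|+\eta).\tag{S5}$$

Consider the tube $|b|_t\le c_1\kappa$, $|v|\le2C_2\eta/\mu$, where $c_1$ is small and $C_2c_1\le1/4$. For $\eta\le c\kappa^2$, Eq. (S5) has three consequences.

1. The tube is forward invariant.
2. A solution that lies in the tube for all time satisfies $|y|\le C\eta/\kappa$.
3. A solution with $|y(t_0)|\le c\kappa$ enters the tube.

For the third, note that $|v(t)|\le|v(t_0)|e^{-\mu(t-t_0)}+C_2\eta/\mu$. Hence $|b|_t\le C|y(t_0)|+C\eta/\kappa<c_1\kappa$ for all $t\ge t_0$.

Now compare two solutions in the tube, with $\theta$ lifted to $\mathbb R$. Write $\Delta$ for differences and set $\vartheta=|\Delta\theta|$. Since $|v|\le C\eta$ and $c_1$ is small,

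$$\begin{aligned}\tfrac{d}{dt}|\Delta b|_t&\le-\tfrac34\kappa|\Delta b|_t+C|\Delta v|+C\eta\vartheta,\\ \tfrac{d}{dt}|\Delta v|&\le-\mu|\Delta v|+C\eta(\vartheta+|\Delta b|+|\Delta v|).\end{aligned}$$

Let $z=|\Delta b|_t+w|\Delta v|$, with a large constant $w$ independent of $\kappa$. Then

$$\dot z\le-\tfrac12\kappa z+C_3\eta\vartheta,\qquad|\dot\vartheta|\le C_3(z+\eta\vartheta).\tag{S6}$$

Set $\ell=8C_3\eta/\kappa$. The condition $\eta\le c\kappa^2$ ensures $\ell\le1$ and $C_3\ell\le\kappa/4$. Equation (S6) then yields

$$\frac d{dt}(z-\ell\vartheta)\le-\frac\kappa4(z-\ell\vartheta).\tag{S7}$$

*Existence of the cylinder.* The circle $y=0$ at time $s$ evolves into a closed curve of degree one in $\theta$. For any $(\theta,t)$ with $t>s$, some solution starting on that circle therefore has phase $\theta$ at time $t$. Letting $s\to-\infty$ along a subsequence gives a solution that has this phase at time $t$ and lies in the tube for all time.

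For two such solutions, Eq. (S7) gives $(z-\ell\vartheta)(t)\le e^{-\kappa(t-s)/4}z(s)$. Since $z$ is bounded, $z\le\ell\vartheta$. These solutions thus form an invariant graph $y=H(\theta,t)$ with

$$|H|\le C\eta/\kappa,\qquad\mathrm{Lip}_\theta H\le C\eta/\kappa.$$

*Attraction.* Take a solution in the tube for $t\ge t_0$. For $t_1>t_0$, compare it with the solution on the graph that has the same phase at $t_1$. Since $z-\ell\vartheta\ge0$ at $t_1$, Eq. (S7) gives $z\ge\ell\vartheta$ on $[t_0,t_1]$. By Eq. (S6), $\dot z\le-3\kappa z/8$ on this interval, so

$$\ell\vartheta(t)\le z(t)\le z(t_0)e^{-3\kappa(t-t_0)/8}.$$

The comparison phases at $t_0$ are bounded as $t_1\to\infty$. A convergent subsequence gives a solution on the graph for which this estimate holds for all $t\ge t_0$.

### D. Phase and sensitivity function

Write $\Omega_*(t)=\Omega(a_*(t),\epsilon t)$. Expanding Eq. (S4) at $y=0$ gives

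$$\dot\theta=\Omega_*+\beta y+r_\theta+O(|y|^2),\qquad\dot y=\mathcal My+r_y+O(|y|^2),$$

where

$$\beta=(\partial_a\Omega,\ \Gamma_\theta),\qquad\mathcal M=\begin{pmatrix}\partial_aA&\Gamma_a\\0&\Gamma_v\end{pmatrix}.$$

Let $\mathcal U(s,t;\theta)$ be the propagator of $\mathcal M$ along $\theta_*(s)=\theta+\int_t^s\Omega_*$. Its upper diagonal block is $U$, which is independent of $\theta$. Its lower diagonal block and the first two $\theta$-derivatives of that block are bounded by $C(1+s-t)^2e^{-\mu(s-t)}$. The off-diagonal block is a convolution of the diagonal ones with the bounded factor $\Gamma_a$. Since $\kappa\le\mu/2$, the matrix $\mathcal U$ and its first two $\theta$-derivatives are bounded by $Ce^{-\kappa(s-t)}$.

The row vector

$$Y(\theta,t)=\int_t^\infty\beta(\theta_*(s),s)\,\mathcal U(s,t;\theta)\,ds\tag{S8}$$

is therefore $O(1/\kappa)$, together with two $\theta$-derivatives. It solves $(\partial_t+\Omega_*\partial_\theta)Y+Y\mathcal M+\beta=0$. We define

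$$\phi=\theta+Y(\theta,t)H(\theta,t),\qquad Z^\top=(1,Y)\,(D\Psi)^{-1}\big|_{y=0}.\tag{S9}$$

Both $|YH|$ and its Lipschitz constant in $\theta$ are at most $C\eta/\kappa^2\le1/2$. Hence $\phi$ is a bi-Lipschitz coordinate on the graph. Let $\mathcal X(\phi,t)$ be the corresponding point in state space, so that $|\mathcal X-K|\le C\eta/\kappa^2$.

Differentiate $\theta+Yy$ along a solution on the graph. The terms linear in $y$ cancel by the equation for $Y$, leaving

$$\dot\phi=\Omega_*+r_\theta+Yr_y+O\big((|y|^2+\eta|y|)/\kappa\big).$$

The exact right-hand side is Lipschitz in $(\theta,y)$, and hence in $\phi$. We have $|y|\le C\eta/\kappa$ and

$$r=(D\Psi)^{-1}\big|_{y=0}\,[\sigma Gp-E]+O(\sigma^2+\eta|y|).$$

Replacing $\theta$ by $\phi$ in $Z\cdot[\sigma Gp-E]$ causes an error of order $(\eta/\kappa)(\eta/\kappa^2)$. All errors are thus $O(\eta^2/\kappa^3)$, which proves Result 1.

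## II. Amplitude response of nearly conservative oscillators

In this section, we prove Result 2 and Eq. (13).

### A. Smoothing for $k=1,2$

Convolve $t\mapsto q(\epsilon t)$ with a fixed smooth, even, compactly supported probability density. The result stays in $Q$ by convexity and differs from $q(\epsilon t)$ by at most $C\epsilon^k$. For $1\le i\le3$, its $i$th time derivative is bounded by $C\epsilon^{\min(i,k)}\le C\epsilon^{ik/3}$.

The same input therefore has a decomposition of class $C^3$, with rate $C\epsilon^{k/3}$ and fluctuation strength $\sigma+C\epsilon^k$. This decomposition again satisfies Eq. (11), with a constant that tends to zero with $c$.

We may thus assume that $k\ge3$ or that $q$ is analytic. In the first case, $\eta_0\le2^k(\epsilon^k+\lambda^3)$. In the second, $\delta\le2c/\log(1/\lambda)$ for small $\lambda$, so $\eta_0\le\lambda^3$ when $c\le c_0/6$. In both cases, Eq. (11) makes $\delta$ and $\eta/\lambda^2$ as small as required.

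### B. Derivation of Eq. (12)

The correction terms in $A$ could a priori be much larger than $\lambda$. The action integral shows that they can be removed by a change of variable. Define $\hat a(a,t)$ by

$$j(\hat a)=\oint_{K(\cdot,a,\epsilon t)}\alpha.$$

By Eq. (5), $\hat a-a$ and its $a$-derivative are $O(\delta)$.

When a loop moves with velocity $V$, the integral $\oint\alpha$ changes at the rate $\int d\alpha(V,\partial_\theta K)\,d\theta$. Along $\dot a=A$, Eq. (4) gives

$$V=F_0+\lambda F_1+E-\Omega\,\partial_\theta K.$$

The last term contributes nothing because $d\alpha$ is antisymmetric. The first contributes nothing because $d\alpha(F_0,\cdot)$ is exact. Therefore

$$\dot{\hat a}=f(\hat a,t),\qquad f=\lambda D(\hat a,q(\epsilon t))+O(\lambda\delta+\eta_0).\tag{S10}$$

The error bound also holds for the $\hat a$-derivative. It is $O(\lambda\delta)$, since $\eta_0\le\lambda^2\le\lambda\delta$.

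By Eq. (10), there is a fixed $c_2>0$ such that $\partial_{\hat a}f\le-\gamma\lambda/2$ on $[a_--c_2,a_++c_2]$. We can also arrange that $f\ge c\lambda$ within $c_2$ of $a_-$, and $f\le-c\lambda$ within $c_2$ of $a_+$.

The interval $[a_-+c_2,a_+-c_2]$ is then forward invariant and uniformly contracted, so it contains a unique solution $\hat a_*$ defined for all time. The corresponding $a_*$ lies in $\mathcal A$ and satisfies Eq. (6) with $M=2$ and $\kappa=\gamma\lambda/2$. Result 1 applies.

Comparison with $\bar a$ gives

$$\frac d{dt}|\hat a_*-\bar a|\le-\gamma\lambda|\hat a_*-\bar a|+C\lambda\delta,$$

which proves Eq. (12).

For $n=2$, Eq. (S8) reads $Y=\int_t^\infty\partial_a\Omega\,U(s,t)\,ds$. By Eq. (S10), $U(s,t)$ differs from $\exp(\lambda\int_t^s\partial_aD)$ by at most $C\delta[1+\lambda(s-t)]e^{-\kappa(s-t)}$. Integration gives Eq. (13).

### C. Basin of attraction

In the full system (S4), $\dot{\hat a}=f+O(|v|+\eta)$. Start at $t=0$ with $\hat a$ within $c_2/2$ of $\mathcal A$ and with $|v(0)|\le c$. By Eq. (S5), the additional term is bounded by $C|v(0)|e^{-\mu t}+C\eta$.

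Outside $\mathcal A$, the inward drift $c\lambda$ exceeds $C\eta$. The outward excursion is therefore at most $C|v(0)|<c_2/2$, and the solution stays where $f$ is contracting. It follows that $\limsup|y|\le C\eta/\kappa$. Since $\eta/\kappa^2$ is small, the solution reaches the basin found in Sec. I C. This completes the proof of Result 2.

## III. Relation between the KSN equation and the present equation

Take $d=0$, $\lambda=0$, and $k=1$. Then $K=X_0$, $\Omega=\omega(q)$, and $E=\epsilon(\partial_IX_0)q'$.

Let $Y_0(\theta,I)$ be the periodic solution of $\omega\partial_\theta Y_0+Y_0B+B_\theta=0$. By Eq. (S1), the vector defined by $Z_0^\top=(1,Y_0)T^{-1}$ satisfies

$$\omega\partial_\theta Z_0=-DF_0^\top Z_0,\qquad Z_0\cdot\partial_\theta X_0=1.$$

It is therefore the usual phase sensitivity function.

The function $Y_0(\theta,q(\epsilon t))$ solves the equation for $Y$ up to $O(\epsilon)$. Since $\mathcal U$ decays exponentially, $Y=Y_0+O(\epsilon)$ and $Z=Z_0+O(\epsilon)$. Using the identities $\zeta=G^\top Z_0$ and $\xi=-(\partial_IX_0)^\top Z_0$ of Ref. [2], Eq. (7) becomes Eq. (1) with error $O((\sigma+\epsilon)^2)$. On the cylinder, the KSN phase is $\theta+Y_0v+O(|v|^2)$, which agrees with $\phi$ to the same order.

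For $k\ge2$, projecting the first step of Eq. (S3) onto $Z_0$ and averaging over $\theta$ gives

$$\Omega=\omega+\epsilon\langle\xi\rangle_\theta\cdot q'+O(\epsilon^2).$$

The second term is the geometric phase of Kepler and Kagan [15]. The oscillating part of $\xi$ is absorbed into $K$.

## IV. Phase locking and drift of the Stuart–Landau oscillator

In this section, we prove Result 3.

The field $F_0=i|W|^2W+I$ is Hamiltonian. Label its closed orbits by $a=\log(\text{area}/\pi)\in[-1,1]$. For $I=0$ they are circles, and $D=2(1-e^a)$ satisfies Eq. (10). The orbits and these strict inequalities persist when $I$ ranges over a small disc $Q$.

Set $W=\sqrt{1+\lambda\rho}\;e^{i\psi+i(1+10\lambda)t}$ and $s=\lambda t$. Equation (16) becomes

$$\frac{d\rho}{ds}=-2\rho(1+\lambda\rho)+22\sqrt{1+\lambda\rho}\,\cos\psi,\qquad\frac{d\psi}{ds}=\rho-10-\frac{11\lambda\sin\psi}{\sqrt{1+\lambda\rho}}.$$

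At $\lambda=0$, this is a damped pendulum with constant torque, whose bistability is classical [16]. We verify it directly for these parameters.

*Locking.* At $\lambda=0$, there is an equilibrium with $\rho=10$, $\cos\psi=10/11$, and $\sin\psi>0$. Its Jacobian has trace $-2$ and determinant $22\sin\psi>0$. It is stable and persists for small $\lambda$.

*Drift.* At $\lambda=0$, the function $\mathcal H=\tfrac12(\rho-10)^2-22\sin\psi$ satisfies $d\mathcal H/ds=2\rho(10-\rho)$. Consider the compact annulus $\rho<10$, $24\le\mathcal H\le80$.

- On $\mathcal H=24$, we have $4\le(10-\rho)^2\le92$. Hence $0<\rho<10$, and $\mathcal H$ increases.
- On $\mathcal H=80$, we have $(10-\rho)^2\ge116$. Hence $\rho<0$, and $\mathcal H$ decreases.

The annulus is strictly forward invariant, and $d\psi/ds\le-2$ on it. For small $\lambda$, it remains invariant with $d\psi/ds\le-1$.

*Absence of a phase equation.* The lifted angles $\arg W$ of a locked and a drifting solution separate without bound. Now consider any equation $\dot\phi=g(\phi,t)$ that is $2\pi$-periodic in $\phi$ and has unique solutions. Its solutions cannot cross each other or their $2\pi$-translates, so their differences are bounded. No such equation can track both angles, even with a bounded error.

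*Input classes.* Write $\omega_I=1+10\lambda$ and $q(\tau)=11\lambda^2e^{i\omega_I\tau/\epsilon}$, regarded as a vector in $\mathbb R^2$. Then $|q^{(i)}|=11\lambda^2(\omega_I/\epsilon)^i$. For small $\lambda$, this is at most 1 for all $i\le k$ whenever $12\lambda^2\le\epsilon^k\le1$.

In the strip $|\mathrm{Im}\,\tau|<1$, we have $|q'|\le11\lambda^2(\omega_I/\epsilon)e^{\omega_I/\epsilon}$. For $\epsilon\ge1/\log(1/\lambda)$, this is at most $11\omega_I\lambda^{2-\omega_I}\log(1/\lambda)$, which tends to zero with $\lambda$. This proves Result 3.

## V. The quartic van der Pol oscillator

For $\ddot x+Ix^3=\lambda(1-x^2)\dot x$, the orbits of $F_0$ are $\dot x^2=\tfrac I2(x_m^4-x^4)$, where $x_m$ is the maximal displacement. Let $\mathrm B$ denote the beta function. The enclosed area $S$ and the frequency are

$$S=\sqrt{I/2}\;x_m^3\,\mathrm B(\tfrac14,\tfrac32),\qquad\omega=\frac{\sqrt2\,\pi\sqrt I\,x_m}{\mathrm B(\tfrac14,\tfrac12)}.$$

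The outward flux of $F_1$ is

$$\iint(1-x^2)\,dx\,d\dot x=S\Big(1-\frac{x_m^2}{x_*^2}\Big),\qquad x_*^2=\frac{\mathrm B(\frac14,\frac32)}{\mathrm B(\frac34,\frac32)}.$$

Choose $a=I^{-1/3}x_*^2/x_m^2$, which is a constant multiple of $S^{-2/3}$. Then

$$D=\tfrac23(I^{-1/3}-a),\qquad\omega=\omega_*I^{1/3}a^{-1/2},\qquad\omega_*=\frac{\sqrt2\,\pi x_*}{\mathrm B(\frac14,\frac12)}.$$

Equation (10) holds with $\gamma=2/3$ for any compact interval $Q\subset(0,\infty)$. We take $\mathcal A\subset(0,\infty)$ to contain the range of $I^{-1/3}$ in its interior. The equation for $\bar a$ is linear, and its solution is Eq. (14).

For periodic $q$, the primitive in $t$ of $q^{-1/3}-\langle q^{-1/3}\rangle$ is $O(1/\epsilon)$. Integration by parts in Eq. (14) gives $\bar a=\langle q^{-1/3}\rangle+O(\lambda/\epsilon)$. For $\sigma=0$, Eqs. (7), (8), and (12) give $\dot\phi=\omega(\bar a,q)+O(\delta)$. Averaging over time yields Eq. (15).
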